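\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Ch}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Common equations and Dirichlet polynomials]{Common linear equations over the integers\\ and zeros of Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear equation is common over the integers if random $2$-colorings of $\{1,\dots,n\}$ asymptotically minimize its number of monochromatic solutions. Dong, Mani, Pham, and Tidor asked which equations $\sum_j b_j(x_j-y_j)=0$ are common. Outside of two threshold cases, we answer this for long equations whose coefficients come from a fixed finite set, each with positive frequency. If every coefficient divides the largest, the answer depends only on whether the zeros of $\sum_j b_j^s$ lie to the left of the line $\Re s=1/2$. In general one further condition is needed, which concerns weighted polynomials. It follows that deciding whether the sum of many copies of a given equation is common is coNP-hard.
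\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Color each element of $[n]=\{1,\dots,n\}$ red or blue. How few monochromatic solutions can a given linear equation have? Graham, R\"odl, and Ruci\'nski~\cite{GRR96} raised this problem for $x+y=z$, where the answer~\cite{RZ98,Sch99} is smaller than what a random coloring gives. Random colorings can also be beaten for three-term progressions~\cite{PRS08}, for every equation in three variables~\cite{CE23}, and for every rational constellation with at least three points~\cite{YM26}. An equation for which they cannot be beaten asymptotically is called \emph{common over the integers}.

Call a linear form \emph{symmetric} if it can be written as
\begin{equation}\label{e:sym}
L=b_1(x_1-y_1)+\dots+b_k(x_k-y_k)
\end{equation}
with positive integers $b_j$. Over a finite field, an equation of even length is common exactly when it is symmetric~\cite{FPZ21,SW17}. It follows that symmetry is necessary for equations of even length over the integers as well. Costello and Elvin~\cite{CE23} showed that $L=0$ is common when all the $b_j$ are equal, and conjectured that every symmetric equation is common. Dong, Mani, Pham, and Tidor~\cite{DMPT} refuted this with the example $(b_1,b_2)=(1,2)$. They asked which symmetric equations are common~\cite[Question 5.2]{DMPT}, noting that they knew no examples beyond those of Costello and Elvin and had no conjecture to offer. See~\cite{Wij25} for results with more colors.

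We study this question for long equations. Let $L^{(m)}$ be the sum of $m$ copies of $L$ in disjoint sets of variables. If $L$ is not symmetric, then $L^{(m)}=0$ is uncommon for all even $m$ by the above. For symmetric $L$, the simplest case of our result reads as follows.

\begin{theorem}\label{thm:div}
Let $L$ be as in \eqref{e:sym}, and suppose that every $b_j$ divides the largest one. Let $\sigma$ be the supremum of the real parts of the zeros of $b_1^s+\dots+b_k^s$. If $\sigma<1/2$, then $L^{(m)}=0$ is common over the integers for all sufficiently large $m$. If $\sigma>1/2$, then it is uncommon for all sufficiently large $m$.
\end{theorem}

For example, the zeros of $1+2^s$ are purely imaginary. So the sum of many copies of the uncommon equation of~\cite{DMPT} is common.

For the general statement, fix integers $a_1>\dots>a_d\geq1$ with $d\ge2$, and put $\gamma_i=a_i/a_1$. Given positive integers $\mm=(m_1,\dots,m_d)$ with sum $k$, let $L_\mm$ be the form \eqref{e:sym} in which $m_i$ of the $b_j$ equal $a_i$. A \emph{profile} is a vector $p$ of $d$ positive reals with sum $1$, such as $\mm/k$. With $S(\xi)=(\sin\xi)/\xi$, define
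\[
Z_p(s)=\sum_{i=1}^d p_i\gamma_i^s,\qquad \sigma(p)=\sup\{\Re s: Z_p(s)=0\},\qquad w(\xi)=w_p(\xi)=\prod_{i=1}^d|S(\gamma_i\xi)|^{p_i}.
\]
Besides $\sigma(p)$, the answer involves the inequality
\begin{equation}\label{e:contract}
w(\xi)^t|P(\gamma_i\xi)|\le\theta^t\sup_{\RR}w^t|P|\qquad\text{for all $i\geq2$, $t>0$, and even real polynomials $P$.}
\end{equation}
We say that $p$ is \emph{contracting} if on each compact subset of $\RR\setminus\{0\}$ this holds with some $\theta<1$. We say that $p$ is \emph{expanding} if it fails with $\theta=1$ at some real $\xi$. These are conditions on the extremal function of the weight $w$, a standard object in potential theory~\cite{ST97}.

\begin{theorem}\label{thm:main}
Let $\mm$ run through a sequence along which $k\to\infty$ and $\mm/k$ converges to a profile $p$.
\begin{enumerate}
\item If $\sigma(p)>1/2$ or $p$ is expanding, then $L_\mm=0$ is eventually uncommon over the integers.
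\item If $\sigma(p)<1/2$ and $p$ is contracting, then $L_\mm=0$ is eventually common over the integers.
\end{enumerate}
\end{theorem}

A profile escapes this theorem only if $\sigma(p)=1/2$ or the best constant in \eqref{e:contract} on some compact set avoiding $0$ is exactly $1$. The contraction hypothesis is often automatic, but it cannot be omitted.

\begin{proposition}\label{prop:contract}
\leavevmode
\begin{enumerate}
\item Suppose that each of $a_2,\dots,a_d$ either divides $a_1$ or is less than $\frac12\prod_j a_j^{p_j}$. Then $p$ is contracting.
\item For suitable $a_1,\dots,a_d$ there is an expanding profile with $\sigma(p)<1/2$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:div} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:contract}(1), together with~\cite{CE23} when all coefficients are equal. As another example, take $u$ pairs of variables with coefficient $1$ and $v$ pairs with coefficient $b\ge2$, where $u,v\to\infty$ and $u/v\to\lambda\in(0,\infty)$. The equation is eventually common if $\lambda<\sqrt b$, and eventually uncommon if $\lambda>\sqrt b$.

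Our last result indicates that a criterion as simple as the one over finite fields should not be expected.

\begin{corollary}\label{cor:hard}
Given the list of coefficients of $L$ in binary, it is \textup{coNP}-hard to decide whether $L^{(m)}=0$ is common over the integers for all sufficiently large $m$.
\end{corollary}

Here is an informal reason for the number $1/2$. In frequency space a coloring is described by a function $h$. Compared with a random coloring, it pays about $k^2\|\sum_i p_ih(\gamma_i\,\cdot)\|^2$ and saves about $k\|h\|^2$. The norm is concentrated on frequencies up to $k^{-1/2}$, and $h$ can in effect be prescribed down to the scale $k^{-1}$. If $Z_p(s)=0$, then $h(\xi)=|\xi|^s$ pays nothing between these two scales. This lowers the cost by a factor of $k^{\Re s+1/2}$, which exceeds $k$ when $\Re s>1/2$.

\subsection*{Paper organization}
Section~\ref{sec:prelim} turns commonness into an inequality for entire functions. Section~\ref{sec:uncommon} proves Theorem~\ref{thm:main}(1). As in~\cite{DMPT}, we find a negative direction for the second variation at the random coloring. Section~\ref{sec:common} proves Theorem~\ref{thm:main}(2). There all colorings must be handled, and we use separate arguments at intermediate, high, and low frequencies. Section~\ref{sec:conseq} proves Proposition~\ref{prop:contract} and Corollary~\ref{cor:hard}.

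\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
In Sections~\ref{sec:prelim}--\ref{sec:common}, we work along a sequence as in Theorem~\ref{thm:main} and take $k$ sufficiently large. The positive constants $c,C$, and those implicit in $\lesssim$, may depend on the $a_i$, on $p$, and on other fixed parameters, but not on $k$ or on the coloring. Put
\[
W(\xi)=\prod_i S(\gamma_i\xi)^{2m_i},\qquad \|h\|^2=\int_\RR W|h|^2,\qquad \DD h(\xi)=\sum_i\frac{m_i}{k}\,h(\gamma_i\xi).
\]
The inequality $S(x)^2\le(1+x^2/3)^{-1}$ and the Taylor expansion of $\log S$ give
\begin{equation}\label{e:W}
W(\xi)\le(1+c\xi^2)^{-k}\ \text{ on }\RR,\qquad W(\xi)\ge e^{-Ck\xi^2}\ \text{ and }\ \frac{W'(\xi)}{W(\xi)}\le-ck\xi\ \text{ on }[0,1].
\end{equation}
Since $|S|\le1$ and all $p_i$ are positive, for each fixed $\epsilon>0$ and each $i$ we also have
\begin{equation}\label{e:Ww}
w(\xi)^{2(1+\epsilon)k}\le W(\xi)\le W(\xi)/S(\gamma_i\xi)^2\le w(\xi)^{2(1-\epsilon)k}.
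\end{equation}

\subsection*{Common linear equations}
\begin{definition}
An equation in $\ell$ variables is \emph{common over the integers} if in every $2$-coloring of $[n]$ at least a $2^{1-\ell}-o(1)$ fraction of its solutions are monochromatic, as $n\to\infty$. Otherwise it is \emph{uncommon}.
\end{definition}

This is the notion used in~\cite{CE23} and in the introduction of~\cite{DMPT}. In~\cite[Definition 2.1]{DMPT} the inequality is stated for weighted colorings and without an error term. Our uncommon equations are uncommon in that sense too, while our positive results concern the asymptotic notion only.

For a measurable function $g\colon[-1,1]\to[-1,1]$, write $G(z)=\frac12\int_{-1}^1g(x)e^{-ixz}\,dx$ and
\[
J(g)=\int_\RR\Big(\frac12\prod_i|(S+G)(\gamma_i\xi)|^{2m_i}+\frac12\prod_i|(S-G)(\gamma_i\xi)|^{2m_i}-W(\xi)\Big)\,d\xi.
\]

\begin{proposition}\label{prop:cont}
If $J(g)\ge0$ for all even $g$, then $L_\mm=0$ is common over the integers. If $J(g)<0$ for some smooth $g$, then it is uncommon.
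\end{proposition}

\begin{proof}
We may assume that $\gcd(a_1,\dots,a_d)=1$. For $f\colon[n]\to[0,1]$, let $T(f)$ be the number of solutions, each weighted by the product of the values of $f$. With $\widehat f(\alpha)=\sum_xf(x)e^{-2\pi i\alpha x}$,
\[
T(f)=\int_{-1/2}^{1/2}\prod_i|\widehat f(a_i\alpha)|^{2m_i}\,d\alpha .
\]
Given functions $f_n\colon[n]\to[0,1]$, regard $2f_n-1$ as a step function on $[-1,1]$, and pass to a subsequence with a weak-$*$ limit $g$. Substitute $\alpha=\xi/(\pi a_1n)$. Then $\frac2n|\widehat{f_n}(a_i\alpha)|\to|(S+G)(\gamma_i\xi)|$, so Fatou's lemma gives
\[
\liminf_{n\to\infty}\ \pi a_1n\,(2/n)^{2k}\,T(f_n)\ge\int_\RR\prod_i|(S+G)(\gamma_i\xi)|^{2m_i}\,d\xi .
\]
Suppose that $g$ is smooth and $2f_n(x)-1=g(2x/n-1)$. Then $|\widehat{f_n}(\alpha)|=O(1/\operatorname{dist}(\alpha,\mathbb Z))$, and some $a_i\alpha$ is at distance at least $c|\alpha|$ from $\mathbb Z$. The rescaled integrands are thus $O(\min(1,\xi^{-2}))$, so the limit exists and equality holds. This applies in particular to constant functions. Therefore
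\[
\liminf_{n\to\infty}\frac{T(f_n)+T(1-f_n)}{T(1)}\ge2^{1-2k}\Big(1+\frac{J(g)}{\int W}\Big),
\]
with equality in the smooth case.

Replacing $g$ by its even part replaces $G$ by $\Re G$ on $\RR$, which cannot increase $J$. This proves the first claim. For the second, color each $x$ red independently with probability $f_n(x)$, and note that only an $O(1/n)$ fraction of the solutions have a repeated entry.
\end{proof}

If $g$ is even, then $h=G/S$ is even and real on $\RR$. With $x_i=h(\gamma_i\xi)$ we have
\begin{equation}\label{e:F}
J(g)=\int_\RR W\cdot(F-1),\qquad F=\frac12\prod_i(1+x_i)^{2m_i}+\frac12\prod_i(1-x_i)^{2m_i}.
\end{equation}

\subsection*{Polynomials and entire functions}
Let $\Ch_N$ be the Chebyshev polynomial of degree $N$. We use three classical facts about a polynomial $P$ of degree at most $N$, where $N\geq1$. The first is Chebyshev's inequality, and the others follow by expanding $P$ in Legendre polynomials.
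\begin{itemize}
\item[(P1)] If $|P|\le1$ on $[-1,1]$, then $|P(x)|\le(2|x|)^N$ for real $|x|\ge1$.
\item[(P2)] On any interval $I$, we have $\max_I|P|^2\le(N+1)^2|I|^{-1}\int_I|P|^2$.
\item[(P3)] For complex $|z|\le A\tau/N$, we have $|P(z)|^2\le C_A(N/\tau)\int_{-\tau}^\tau|P|^2$.
\end{itemize}

Let $f\not\equiv0$ be entire with $|f(z)|\le(1+|z|)e^{|\Im z|}$. Then $\log|f(x)|/(1+x^2)$ is integrable on $\RR$. For nonreal $\zeta$, the number $\log|f(\zeta)|-|\Im\zeta|$ is at most the Poisson integral of $\log|f|$ at $\zeta$~\cite[Chapter III]{Koo88}. Let $K_z$ be the area average of the Poisson kernels of the points of the disc $|\zeta-z|\le1$. This is a probability density on $\RR$ bounded by $1$, and subharmonicity gives
\begin{equation}\label{e:poisson}
\log|f(z)|\le1+|\Im z|+\int_\RR K_z\log|f|.
\end{equation}
For real $x$ we have $K_x(y)=K(x-y)$, where $K$ is even and $K(x)\asymp(1+x^2)^{-1}$.

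\subsection*{Dirichlet polynomials}
The operator $\DD$ multiplies $|\xi|^s$ by $Z_{\mm/k}(s)$. Studying sums of dilations through Dirichlet series is a classical idea; see~\cite{HLS97}.

\begin{lemma}\label{lem:hardy}
If $\sigma>\sigma(p)$, then $\inf_{\Re s\ge\sigma}|Z_p(s)|>0$. Suppose also that $0<\sigma<2$. Then for every nonincreasing $\rho\colon[0,\tau]\to[0,\infty)$ and every continuous $f$ with $f(\xi)=O(\xi^2)$ at $0$,
\[
\int_0^\tau\rho\,|f|^2\,\xi^{-2\sigma-1}\,d\xi\lesssim\int_0^\tau\rho\,|\DD f|^2\,\xi^{-2\sigma-1}\,d\xi ,
\]
with a constant independent of $\tau$, $\rho$, and $f$.
\end{lemma}

\begin{proof}
Suppose that $Z_p(s_j)\to0$ with $\Re s_j\ge\sigma$. The real parts are bounded, since $Z_p(s)\to p_1$ as $\Re s\to\infty$. A subsequence of the translates $Z_p(s+i\Im s_j)$ converges to a nonzero entire function with a zero in $\Re s\geq\sigma$. By Hurwitz's theorem, this contradicts $\sigma>\sigma(p)$.

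It follows that $|Z_{\mm/k}|\ge c$ on $\Re s\ge\sigma$. In terms of the function $e^{-\sigma y}f(e^y)$, the operator $\DD$ is convolution with a measure on $[0,\infty)$ whose Laplace transform is $Z_{\mm/k}(\sigma+\zeta)$. By the Paley--Wiener theorem, its inverse on $L^2(\RR)$ has norm at most $1/c$ and is causal: the output on $(-\infty,y)$ depends only on the input there. This proves the inequality when $\rho$ is the indicator of an interval $[0,t]$. A general $\rho$ is a mixture of such indicators.
\end{proof}

\section{Uncommon symmetric equations}\label{sec:uncommon}

Define
\[
Q(h)=2k^2\|\DD h\|^2-\sum_im_i\|h(\gamma_i\,\cdot)\|^2 .
\]
Expanding \eqref{e:F} shows that $J(\epsilon g)=\epsilon^2Q(G/S)+O(\epsilon^4)$ as $\epsilon\to0$, for each fixed $\mm$ and even $g$.

\begin{lemma}\label{lem:poly}
If $Q(h)<0$ for an even complex polynomial $h$ of degree less than $k$, then $L_\mm=0$ is uncommon over the integers.
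\end{lemma}

\begin{proof}
Since $Q(h)=Q(\Re h)+Q(\Im h)$, we may assume that $h$ is real. Then $hS$ is the Fourier transform of an even real distribution supported in $[-1,1]$. Let $\Psi$ be the Fourier transform of a smooth even probability density supported in $[-1,1]$. For small $\delta>0$, the function $G_\delta(\xi)=(hS)((1-\delta)\xi)\Psi(\delta\xi)$ is the transform of a smooth even real function $g_\delta$ on $[-1,1]$.

Uniformly in $\delta$ we have $G_\delta(\xi)=O((1+|\xi|)^{k-2})$. Each term of the integrand of $Q(G_\delta/S)$ contains two factors $G_\delta$ and $2k-2$ factors $S$, so it is $O((1+|\xi|)^{-2})$. Hence $Q(G_\delta/S)\to Q(h)$ as $\delta\to0$. Now apply Proposition~\ref{prop:cont} to a small multiple of $g_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) when $\sigma(p)>1/2$]
Let $Z_p(s_0)=0$ with $\Re s_0>1/2$. By Hurwitz's theorem, $Z_{\mm/k}$ has a zero $s=s_0+o(1)$. Fix an integer $r$ with $2r>\Re s_0$, and then an integer $\ell>r$ such that
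\[
I=\int_0^\infty u^{2r-s_0-1}S(u)^{2\ell}\,du\ne0 .
\]
This is possible because, as $\ell\to\infty$, the quantity $\ell^{r-s_0/2}I$ tends to $\int_0^\infty v^{2r-s_0-1}e^{-v^2/3}\,dv$, which is a nonzero multiple of $\Gamma(r-s_0/2)$.

Let $N$ be an odd integer within $1$ of $\epsilon k$, where $\epsilon>0$ is small and fixed. Define
\[
\phi(\xi)=(N\xi)^{2r}\Big(\frac{\Ch_N(\xi)}{N\xi}\Big)^{2\ell},\qquad h(\xi)=\int_0^1\phi(t\xi)\,t^{-s-1}\,dt .
\]
Both are even polynomials of degree at most $2\ell N<k$. On $[-1,1]$ we have $|\Ch_N(\xi)|=|\sin(N\arcsin\xi)|\le\min(1,N|\xi|)$. Thus $|\phi(\xi)|\le\min(|N\xi|^{2r},|N\xi|^{-2})$ on this interval, while $|\phi(\xi)|\le(2|\xi|)^{2\ell N}$ outside it.

We have $h(\gamma\xi)=\gamma^s\int_0^\gamma\phi(t\xi)t^{-s-1}\,dt$. Since $Z_{\mm/k}(s)=0$, it follows that
\[
\DD h(\xi)=-\sum_i\frac{m_i}k\gamma_i^s\int_{\gamma_i}^1\phi(t\xi)\,t^{-s-1}\,dt .
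\]
If $\epsilon$ is small enough, then \eqref{e:W} gives
\[
\|\DD h\|^2\lesssim\frac1N+\int_1^\infty(2\xi)^{4\ell N}(1+c\xi^2)^{-k}\,d\xi\lesssim\frac1k .
\]
On the other hand, $\phi(u/N)\to u^{2r}S(u)^{2\ell}$. By dominated convergence, uniformly for $k^{-1/2}\le\xi\le2k^{-1/2}$,
\[
h(\xi)=(N\xi)^s\int_0^{N\xi}\phi(u/N)\,u^{-s-1}\,du=(N\xi)^s(I+o(1)).
\]
Hence $\|h\|^2\gtrsim k^{\Re s-1/2}$ and $Q(h)\le Ck-ck^{\Re s+1/2}<0$. Lemma~\ref{lem:poly} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) when $p$ is expanding]
Choose $P,t,i,\xi_0$ such that $\sup w^t|P|=1$ and $w(\xi_0)^t|P(\eta)|>1$, where $\eta=\gamma_i\xi_0$. Then $|P(\eta)|>1\ge|P(0)|$. Also $\deg P\le t$, because $|\xi|w(\xi)$ is periodic and not identically zero. Fix $t'>t$ with $w(\xi_0)^{t'}|P(\eta)|>1$, and let $N=\lfloor k/t'\rfloor$.

Fix a positive integer $r$ with $\sum_{j\ge2}p_j\gamma_j^{2r}<p_1/2$. A geometric series gives
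\[
\frac1{Z_{\mm/k}(s)}=\sum_\delta\mu_\delta\,\delta^s\quad(\Re s\ge2r),\qquad\mu_1=\frac k{m_1},\qquad\sum_\delta|\mu_\delta|\delta^{2r}\lesssim1,
\]
where $\delta$ ranges over the products of the $\gamma_j$. Fix $\delta_0>0$ and $\beta<|P(\eta)|$ such that $|P(\delta\eta)|\le\beta$ for $\delta\le\delta_0$. Only finitely many $\delta$ exceed $\delta_0$, so we may define
\[
R(\xi)=\xi^{2r}\prod_{\delta_0<\delta<1}(\xi^2-\delta^2\eta^2),\qquad u=RP^N,\qquad h(\xi)=\sum_\delta\mu_\delta\,u(\delta\xi).
\]
Comparing coefficients shows that $h$ is an even polynomial of degree less than $k$ with $\DD h=u$. Since $|P|^N\le w^{-kt/t'}$, the bound \eqref{e:Ww} gives $\|\DD h\|\lesssim1$.

By the choice of $R$, we have $h(\eta)=\mu_1R(\eta)P(\eta)^N+O(\beta^N)$ with $R(\eta)\neq0$. Therefore $W(\xi_0)h(\gamma_i\xi_0)^2\ge e^{ck}$. The function $h(\gamma_i\xi)\prod_jS(\gamma_j\xi)^{m_j}$ lies in $L^2(\RR)$ and has Fourier support in $[-k,k]$, so its supremum is at most $\sqrt k$ times its $L^2$ norm. Thus $\|h(\gamma_i\,\cdot)\|^2\ge e^{ck}/k$. Hence $Q(h)<0$, and Lemma~\ref{lem:poly} applies.
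\end{proof}

\section{Common symmetric equations}\label{sec:common}

In this section $p$ is contracting and $\sigma(p)<1/2$. Suppose that Theorem~\ref{thm:main}(2) fails. By Proposition~\ref{prop:cont}, after passing to a subsequence, for each $\mm$ there is an even $g$ with $J(g)<0$. Its transform satisfies $|G(z)|\le e^{|\Im z|}$. Put
\[
h=G/S,\qquad u=\DD h,\qquad q(\xi)=k\sum_{i\ge2}h(\gamma_i\xi)^2,\qquad\Lambda^2=\int_\RR W\min(1,q).
\]
We will show that $\Lambda>0$, and then that each range of frequencies contributes $o(\Lambda^2)$ to the last integral.

\subsection*{Basic estimates}
Let $E$ be the set of $\xi$ such that $|h(\gamma_i\xi)|\le1/(2\sqrt k)$ for all $i$.

\begin{lemma}\label{lem:basic}
We have $\Lambda>0$ and
\[
k^2\int_EWu^2+\int_\RR W\min(1,kh^2)\lesssim\Lambda^2 .
\]
In particular, $\int_\RR WG^2\lesssim\Lambda^2$.
\end{lemma}

\begin{proof}
We bound the function $F$ of \eqref{e:F} from below. Since $m_1\gtrsim k$, the definition of $u$ gives
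\begin{equation}\label{e:top}
kh^2\lesssim ku^2+q .
\end{equation}

On $E$, put $V=\sum_im_ix_i^2\le1/4$ and $Y=\sum_im_i\operatorname{artanh}x_i$. Then $|Y-ku|\le V^{3/2}$, so $Y^2\ge\frac34k^2u^2-3V^3$. Hence
\[
F=\cosh(2Y)\prod_i(1-x_i^2)^{m_i}\ge(1+2Y^2)(1-V)\ge1+k^2u^2-2V .
\]
By \eqref{e:top}, and since $q\le d/4$ on $E$, we obtain $F-1\ge\frac12k^2u^2-C\min(1,q)$ on $E$.

Outside $E$ we claim that $F-1\ge1-C\min(1,q)$. If $q\ge p_1^2/16$, this follows from $F\ge0$. Otherwise $|x_i|\le p_1/(4\sqrt k)$ for all $i\ge2$, and so $|x_1|>1/(2\sqrt k)$. In that case
\[
F\ge\frac12\Big(1+\frac1{2\sqrt k}\Big)^{2m_1}\Big(1-\frac{p_1}{4\sqrt k}\Big)^{2k}\ge2 .
\]

Integrating and using $J(g)<0$ gives $\frac12k^2\int_EWu^2+\int_{\RR\setminus E}W<C\Lambda^2$. The lemma follows from this, \eqref{e:top}, and the inequality $G^2\le\min(1,h^2)$.
\end{proof}

\begin{lemma}\label{lem:growth}
For all $z\in\CC$, we have $|G(z)|\le\Lambda C^k(1+|z|)^ke^{|z|}$.
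\end{lemma}

\begin{proof}
For $\Im\zeta>0$, the Poisson integral of $\log(1/|S(\gamma x)|)$ at $\zeta$ equals $\log|2\gamma\zeta|-\log|1-e^{2i\gamma\zeta}|$, and the lower half-plane is symmetric. Averaging over a unit disc gives
\[
\frac12\int K_z\log(1/W)\le k\log(1+|z|)+Ck .
\]
By Jensen's inequality, $K_z\le1$, and Lemma~\ref{lem:basic}, we have $\frac12\int K_z\log(WG^2)\le\log(C\Lambda)$. Add these two bounds and apply \eqref{e:poisson}.
\end{proof}

\subsection*{Intermediate frequencies}
This is the only place where we use that $p$ is contracting.

\begin{lemma}\label{lem:middle}
For each fixed compact set $X\subseteq\RR\setminus\{0\}$, we have $\int_XWq=o(\Lambda^2)$.
\end{lemma}

\begin{proof}
By \eqref{e:Ww}, it suffices to find a fixed $\epsilon\in(0,1/2)$ such that
\begin{equation}\label{e:goal}
w(\xi)^{(1-\epsilon)k}|G(\gamma_i\xi)|\le e^{-ck}\Lambda\qquad(\xi\in X,\ i\ge2).
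\end{equation}
By Lemma~\ref{lem:growth}, there is $\eta>0$, independent of $\epsilon$, such that \eqref{e:goal} holds wherever $w(\xi)<\eta$.

Let $P$ be the Taylor polynomial of $G$ at $0$ of degree $\lfloor(1+\epsilon)k\rfloor$. It is even and real. Cauchy's estimates on the circles of radii $1$ and $\sqrt k$ show that the $j$th Taylor coefficient of $G$ is at most $\Lambda C^k\min(1,k^{(k-j)/2})$ in absolute value. Consequently $|G-P|\le\Lambda e^{-k}$ on any fixed compact set, and
\begin{equation}\label{e:Pcrude}
|P(\xi)|\le\Lambda C^k(1+|\xi|)^{(1+\epsilon)k}\qquad(\xi\in\RR).
\end{equation}

Put $t=(1+2\epsilon)k$. We claim that $w^t|P|\le e^{\epsilon k}\Lambda$ on $\RR$. Since $w(\xi)\lesssim1/(1+|\xi|)$, this follows from \eqref{e:Pcrude} outside a large fixed interval. Inside that interval it follows from \eqref{e:Pcrude} on a small fixed neighborhood of the zeros of $w$. Cover the rest by finitely many fixed intervals $I$ with $\max_Iw\le e^{\epsilon/4}\min_Iw$. On each of them, \eqref{e:Ww} and Lemma~\ref{lem:basic} give $(\min_Iw)^{2t}\int_IP^2\lesssim\Lambda^2$. Then (P2) gives $w^t|P|\lesssim ke^{\epsilon t/4}\Lambda$ on $I$, which proves the claim.

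Let $\theta<1$ be as in \eqref{e:contract} for the set $X$. If $\xi\in X$ and $w(\xi)\ge\eta$, then
\[
w(\xi)^{(1-\epsilon)k}|P(\gamma_i\xi)|\le\eta^{-3\epsilon k}\theta^ke^{\epsilon k}\Lambda .
\]
For small enough $\epsilon$, this proves \eqref{e:goal}.
\end{proof}

\subsection*{High frequencies}
For large $|\xi|$, the weight $W$ is concentrated on a periodic set. Lemma~\ref{lem:basic} controls $h$ there, but only after truncation. We therefore need a truncated and weighted version of the Logvinenko--Sereda theorem~\cite{LS74}. Its proof imitates that of a Caccioppoli inequality.

\begin{lemma}\label{lem:sampling}
Let $\Sigma\subseteq\RR$ be a periodic set of positive measure, and let $\epsilon>0$. There is $R$ such that the following holds for all sufficiently large $k$. Let $f$ be entire with $|f(z)|\le(1+|z|)e^{|\Im z|}$, and put
\[
\omega(x)=\max(R,|x|)^{-k},\qquad\psi=\omega^2\min(1,|f|^2).
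\]
Then $\int_\RR\psi\le e^{\epsilon k}\int_\Sigma\psi$.
\end{lemma}

\begin{proof}
Assume that $f\not\equiv0$ and $R\geq3$, and let $\phi=\log(\omega|f|)$. Define
\[
\beta=\sup_x\int_\RR K(x-y)\log(3+|y|)\,\Big|\log\frac{\omega(x)}{\omega(y)}\Big|\,dy .
\]
With $X=\max(R,|x|)$, the last factor is at most $2k|x-y|/X$ when $|x-y|\le X/2$, and at most $k\log(3|x-y|)$ otherwise. Hence $\beta\le C_0k(\log R)^2/R$ for an absolute constant $C_0$.

By \eqref{e:poisson}, we have $\int K(x-y)(\phi(x)-\phi(y))\,dy\le1+\beta$. Multiply by $\psi(x)$, integrate, and pair $(x,y)$ with $(y,x)$. The integrals converge absolutely, since $\phi(y)/(1+y^2)$ is integrable and $\psi\le\omega^2$. We get
\begin{equation}\label{e:cacc}
\iint_{\psi(x)>\psi(y)}K(x-y)\big(\phi(x)-\phi(y)\big)\big(\psi(x)-\psi(y)\big)\,dx\,dy\le(1+\beta)\int\psi .
\end{equation}

Note that $\psi=\min(\omega^2,e^{2\phi})$. If the integrand in \eqref{e:cacc} is negative, then $\psi(y)<\psi(x)\le e^{2\phi(x)}<e^{2\phi(y)}$, so $\psi(y)=\omega(y)^2$. For such a pair,
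\[
\phi(y)-\phi(x)\le\log|f(y)|\le\log(3+|y|),\qquad\psi(x)-\psi(y)\le2\psi(x)\Big|\log\frac{\omega(x)}{\omega(y)}\Big| .
\]
So the negative part of the integrand has integral at most $2\beta\int\psi$. The positive part therefore has integral at most $(1+3\beta)\int\psi$.

Let $\ell$ be a period of $\Sigma$, put $B=\epsilon k/3$, and take $R>3\ell/\epsilon$. Suppose that $|x-y|\le\ell$ and $\psi(x)>e^{2B}\psi(y)$. Then $\omega(y)^2\ge e^{-2B}\omega(x)^2>\psi(y)$, so $\psi(y)=e^{2\phi(y)}$ and $\phi(x)-\phi(y)\ge B$. Thus for every pair with $|x-y|\le\ell$, the positive part of the integrand, extended by zero outside the domain of integration, is at least
\[
\frac B2K(x-y)\big(\psi(x)-e^{2B}\psi(y)\big).
\]
Integrating over the pairs with $y\in\Sigma$ and $|x-y|\le\ell$ gives
\[
\frac B2\Big(c_\Sigma\int_\RR\psi-e^{2B}\int_\Sigma\psi\Big)\le(1+3\beta)\int_\RR\psi ,
\]
where $c_\Sigma>0$ depends only on $\Sigma$. If $R$ and $k$ are large, then $1+3\beta\le c_\Sigma B/4$. We conclude that $\int_\RR\psi\le(2/c_\Sigma)e^{2B}\int_\Sigma\psi$, as required.
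\end{proof}

\begin{lemma}\label{lem:high}
There is a fixed $R_0$ such that $\int_{|\xi|\ge R_0}W\min(1,q)=o(\Lambda^2)$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ with $e^{7\epsilon}\gamma_2^2<1$. The function $v(\xi)=|\xi|w(\xi)$ is continuous and periodic. Let $\kappa$ be its maximum, and let $\Sigma=\{v\ge e^{-\epsilon}\kappa\}$. The $(2k)$th roots of $\xi^{2k}W(\xi)$ and of $\xi^{2k}W(\xi)/\sin^2(\gamma_i\xi)$ converge uniformly to $v$. Hence
\[
\xi^{2k}W(\xi)\ge(e^{-2\epsilon}\kappa)^{2k}\ \text{ on }\Sigma,\qquad\frac{\xi^{2k}W(\xi)}{\sin^2(\gamma_i\xi)}\le(e^\epsilon\kappa)^{2k}\ \text{ on }\RR .
\]
Apply Lemma~\ref{lem:sampling} to $f(z)=zG(z)=h(z)\sin z$. The first bound and Lemma~\ref{lem:basic} give
\[
\int_\RR\psi\le e^{\epsilon k}\int_\Sigma\xi^{-2k}\min(1,h^2)\,d\xi\lesssim e^{5\epsilon k}\kappa^{-2k}\Lambda^2 .
\]
For $|\xi|\ge R_0:=R/\gamma_d$, the second bound gives
\[
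W(\xi)\min\big(1,kh(\gamma_i\xi)^2\big)\le k(e^\epsilon\kappa)^{2k}\xi^{-2k}\min\big(1,f(\gamma_i\xi)^2\big)=k(e^\epsilon\kappa\gamma_i)^{2k}\psi(\gamma_i\xi).
\]
Integrating and summing over $i\ge2$, we obtain a total of $O(ke^{7\epsilon k}\gamma_2^{2k}\Lambda^2)=o(\Lambda^2)$.
\end{proof}

\subsection*{Low frequencies}
It remains to use the hypothesis on the zeros.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The function $h$ is even and analytic on the disc $|z|\le2$, where it is bounded by an absolute constant. Let $\tau$ be the least $\xi\in[0,1/2]$ with $|h(\xi)|\ge1/(2\sqrt k)$, and let $\tau=1/2$ if there is none.

Suppose first that $\tau\le k^{-1/3}$. On $|\xi|\le k^{-1/3}$ the function $h$ varies by $O(k^{-2/3})$, so it has constant sign and $|h|\ge1/(4\sqrt k)$. Thus $F\ge\frac12(1+1/(4\sqrt k))^{2k}$ on this interval, which carries most of $\int W$ by \eqref{e:W}. This contradicts $J(g)<0$. Hence $\tau>k^{-1/3}$ and $[-\tau,\tau]\subseteq E$.

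Put $\lambda^2=\int_0^\tau Wh^2$. We claim that
\begin{equation}\label{e:lambda}
\Lambda^2\asymp k\lambda^2 .
\end{equation}
Lemma~\ref{lem:basic} gives $k\lambda^2\lesssim\Lambda^2$. Since $W$ decreases on $[0,1]$, a change of variables gives $\int_0^\tau Wq\lesssim k\lambda^2$. If $\tau<1/2$, then $|h|\ge1/(4\sqrt k)$ on an interval of length $c/\sqrt k$ ending at $\tau$, because $h'$ is bounded. In that case \eqref{e:W} gives
\begin{equation}\label{e:edge}
\int_\tau^{1/2}W\lesssim\frac{W(\tau)}{\sqrt k}\lesssim k\lambda^2 .
\end{equation}
By Lemmas~\ref{lem:middle} and~\ref{lem:high}, the range $|\xi|\ge1/2$ contributes $o(\Lambda^2)$ to $\Lambda^2$. This proves \eqref{e:lambda}.

Next we show that
\begin{equation}\label{e:M}
M^2:=\max_{|z|\le2/k}|u(z)|^2\lesssim\Lambda^2/k .
\end{equation}
We have $|h(z)|\le\Lambda e^{Ck\tau}$ for $|z|\le2\tau$. If $\tau=1/2$, this follows from Lemma~\ref{lem:growth}. If $\tau<1/2$, it holds because $h$ is bounded and $\Lambda\ge e^{-Ck\tau}$ by \eqref{e:W}, \eqref{e:lambda}, and \eqref{e:edge}. So the function $\Phi(z)=u(z)\prod_iS(\gamma_iz)^{m_i}$ is also at most $\Lambda e^{Ck\tau}$ in absolute value on this disc. It therefore has a Taylor polynomial $P$ of degree $O(k\tau)$ with $|\Phi-P|\le\Lambda e^{-k\tau}$ on $|z|\le\tau$. Since $\Phi^2=Wu^2$ on $\RR$ and $k\tau\ge k^{2/3}$, Lemma~\ref{lem:basic} gives $\int_{-\tau}^\tau|P|^2\lesssim\Lambda^2/k^2$. Now \eqref{e:M} follows from (P3), because $\prod_iS(\gamma_iz)^{m_i}=1+o(1)$ for $|z|\le2/k$.

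Finally, fix $\sigma$ with $\max(0,\sigma(p))<\sigma<1/2$. Let $\xi_1=C_1/\sqrt k$. Put $\rho(\xi)=W(\xi)\xi^{2\sigma+1}$ for $\xi\ge\xi_1$, and $\rho(\xi)=\rho(\xi_1)$ for $\xi\le\xi_1$. If $C_1$ is a large constant, then \eqref{e:W} shows that $\rho$ is nonincreasing on $[0,\tau]$ and that
\[
\Omega(\xi):=\rho(\xi)\xi^{-2\sigma-1}\asymp W(\xi)\max\big(1,(\sqrt k\,\xi)^{-2\sigma-1}\big).
\]
Since $h(0)=u(0)$, Lemma~\ref{lem:hardy} applied to $h-h(0)$ gives
\[
\lambda^2\lesssim M^2k^{-1/2}+\int_0^\tau\Omega\cdot(u-u(0))^2 .
\]
On $[0,1/k]$ we have $|u(\xi)-u(0)|\lesssim Mk\xi$, so this range contributes $O(k^{\sigma-1/2}M^2)$. On $[1/k,\tau]$ we have $\Omega\lesssim k^{\sigma+1/2}W$, and the integral of $\Omega$ is $O(k^{\sigma-1/2})$. By Lemma~\ref{lem:basic} and \eqref{e:M},
\[
\lambda^2\lesssim k^{\sigma+1/2}\int_0^\tau Wu^2+k^{\sigma-1/2}M^2\lesssim k^{\sigma-3/2}\Lambda^2 .
\]
Together with \eqref{e:lambda}, this gives $\Lambda^2\lesssim k^{\sigma-1/2}\Lambda^2$. Since $\Lambda>0$ and $\sigma<1/2$, we have a contradiction.
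\end{proof}

\section{Contracting profiles and hardness}\label{sec:conseq}

\begin{proof}[Proof of Proposition~\ref{prop:contract}(1)]
Fix a compact set $X\subseteq\RR\setminus\{0\}$ and an index $i\ge2$. Let $\sup w^t|P|\le1$, so that $\deg P\le t$. Since $w\ge2/\pi$ on $[-\pi/2,\pi/2]$, it follows from (P1) that
\begin{equation}\label{e:cheb}
|P(x)|\le\max(\pi,2|x|)^t\qquad(x\in\RR).
\end{equation}

Suppose that $\nu=a_1/a_i$ is an integer. By \eqref{e:cheb}, there is $\eta>0$ such that \eqref{e:contract} holds with $\theta=1/2$ on $X\cap\{w<\eta\}$. We have $|\sin\nu x|<\nu|\sin x|$ unless $\sin x=0$. So $w(\xi)<w(\gamma_i\xi)$ on the compact set $X\cap\{w\ge\eta\}$, and there we may take $\theta$ to be the maximum of $w(\xi)/w(\gamma_i\xi)$.

Suppose instead that $2a_i<A:=\prod_ja_j^{p_j}$. We have $w(\xi)\le a_1/(A|\xi|)$. If $|\gamma_i\xi|\ge\pi/2$, then \eqref{e:cheb} gives \eqref{e:contract} with $\theta=2a_i/A$. For the remaining $\xi\in X$, note that $|S(x)|<S(\gamma_ix)$ whenever $0<|\gamma_ix|\le\pi/2$. Thus $w(\xi)<w(\gamma_i\xi)$, and we conclude by compactness as before.
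\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contract}(2)]
Fix a large $B$ and let $N\to\infty$. We start with the ratios $2^{-j}$ for $0\le j\le N$, taken with frequencies $2^{-N}\binom Nj$. Then $Z_p(s)=2^{-N}(1+2^{-s})^N$, so $\sigma(p)=0$. With $t=2^N$ we have $w^t=|S|H$, where
\[
H(\xi)=\prod_{j\ge1}|S(2^{-j}\xi)|^{\binom Nj}.
\]
Let $M=\sum_{j\ge1}\binom Nj4^{-j}=(5/4)^N-1$. Each fixed $j$ contributes $o(M)$ to this sum. Hence $M^{-1}\log H\to-\xi^2/6$ in $C^2[0,4]$, and $M^{-1}\log H\le-\xi^2/6+o(1)$ uniformly on $[0,2B]$.

Let $\alpha$ be an even integer within $1$ of $-\pi H'(\pi)/H(\pi)\sim\pi^2M/3$. The function $(\pi^2/3)\log\xi-\xi^2/6$ has a unique maximum, at $\pi$, and this maximum is positive and nondegenerate. Moreover, the derivative of $\log(\xi^\alpha H)$ at $\pi$ is $O(1)$. It follows that $A:=\pi^\alpha H(\pi)\ge1$ and that $\xi^\alpha H(\xi)\le2A$ on $[0,2B]$.

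Let $n=2\lfloor MB^2/200\rfloor$, choose $B'\in[B,2B]$ with $\Ch_n(\pi/B')=0$, and define the even polynomial
\[
P(\xi)=\frac{\xi^\alpha\,\Ch_n(\xi/B')}{\xi^2-\pi^2}.
\]
Since $|S(\xi)|\le|\xi^2-\pi^2|$, we have $w^t|P|\le2A$ on $[0,B']$. Now let $\xi=Bx\ge B'$. Using $S(y)^2\le(1+y^2/3)^{-1}$ and the concavity of the logarithm for the terms with $2^j\geq B$, we find that
\[
-\log H(\xi)\ge\tfrac13MB^2\log(1+x^2/3)\ge\tfrac19MB^2\log(2x).
\]
Therefore $\log(w^t|P|)\le4M\log(Bx)-\frac1{10}MB^2\log(2x)\le0$ at $\xi$. Thus $\sup w^t|P|\le2A$.

On the other hand, $|\Ch_n'|\ge n$ at the zeros of $\Ch_n$, so $|P(\pi)|\ge\pi^\alpha n/(4\pi B)$. Let $\gamma=M/(M+1)$ and $\xi_0=\pi/\gamma$. Then $|S(\xi_0)|\gtrsim1/M$ and $H(\xi_0)\gtrsim H(\pi)$ with absolute constants. If $B$ and then $N$ are large, we obtain
\[
w(\xi_0)^t|P(\gamma\xi_0)|\ge cBA>\sup w^t|P| .
\]
Move $\xi_0$ slightly, so that the left side still exceeds $\sup w^t|P|$ and $S(\gamma\xi_0)\ne0$. Now add the rational ratio $\gamma$ with a small frequency $\epsilon$, and clear denominators. The new weight, raised to the power $t/(1-\epsilon)$, is at most $w^t$ everywhere and tends to $w^t$ at $\xi_0$ as $\epsilon\to0$. So the new profile is expanding for small $\epsilon$. Its Dirichlet polynomial $(1-\epsilon)Z_p(s)+\epsilon\gamma^s$ has no zeros with $\Re s\ge1/4$ for small $\epsilon$.
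\end{proof}

The next proof uses Bohr's correspondence between Dirichlet polynomials and polynomials on a polydisc. For related hardness results about zeros in a polydisc, see~\cite{TO98}.

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Take a graph on $[n]$, with its edges $uv$ oriented arbitrarily, and an integer $b$ with $|b|\le n^2$. Let $\mu$ be the minimum of $\sum_{uv}y_uy_v$ over $y\in\{\pm1\}^n$. Since the maximum cut problem is NP-hard~\cite{GJS76}, deciding whether $\mu\ge b$ is coNP-hard. Define
\[
\Pi(z)=24n^2-2b+1+24n\sum_uz_u^2+2\sum_{uv}z_u^3z_v .
\]
Let $q_1,\dots,q_n$ be the first $n$ primes. Substituting $z_u=q_u^{1-2s}$ turns $\Pi$ into a sum $\sum_\nu c_\nu\nu^{-s}$. Here the $c_\nu$ are positive integers of size polynomial in $n$, the value $\nu=1$ occurs, and every $\nu$ divides $A=\prod_uq_u^6$. Let $L$ have $c_\nu$ pairs of variables with coefficient $A/\nu$. This form can be written down in polynomial time, and Theorem~\ref{thm:div} applies to it.

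Suppose that $\mu<b$, and let $y$ attain the minimum. At the point $z_u=iy_uq_u^{1-2x}$, where $x$ is real, the value of $\Pi$ is real. It equals $2(\mu-b)+1<0$ for $x=1/2$ and is positive for large $x$. So it vanishes for some $x>1/2$. By Kronecker's theorem, $\sum c_\nu\nu^{-s}$ takes arbitrarily small values on $\Re s=x$. Lemma~\ref{lem:hardy} then gives $\sigma\ge x>1/2$.

Suppose that $\mu\ge b$. Write a point of the unit torus as $z_u=iy_ue^{i\alpha_u}$, with $y_u=\pm1$ and $|\alpha_u|\le\pi/2$. Then
\[
\Re\Pi(z)\ge1+24n\sum_u(1-\cos2\alpha_u)-\sum_{uv}(3\alpha_u+\alpha_v)^2\ge1+\Big(\frac{192}{\pi^2}-18\Big)n\sum_u\alpha_u^2\ge1 .
\]
By the minimum principle, $\Re\Pi\ge1$ on the closed unit polydisc. So $\Pi$ has no zeros on a slightly larger polydisc, and $\sigma<1/2$.

Thus $L^{(m)}=0$ is common for all sufficiently large $m$ if and only if $\mu\ge b$.
\end{proof}

\section{Further remarks}

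When every $a_i$ divides $a_1$, Theorem~\ref{thm:main} decides commonness for all but an $o(1)$ fraction of the vectors $\mm$ with sum $k$. Indeed, the conditions $\sigma(p)<1/2$ and $\sigma(p)>1/2$ are open, by Lemma~\ref{lem:hardy} and Hurwitz's theorem. The remaining profiles form a null set, because replacing each $p_i$ by $p_i\gamma_i^x$ and normalizing lowers $\sigma(p)$ by $x$. On that set our estimates do not determine the answer.

\begin{question}
What happens when $\sigma(p)=1/2$? For instance, if $L$ has coefficients $(b_1,b_2,b_3)=(4,1,1)$, is $L^{(m)}=0$ common for all sufficiently large $m$?
\end{question}

For general coefficients, we have not shown that the second threshold case is rare.

\begin{question}
For fixed $a_1,\dots,a_d$, is almost every profile either contracting or expanding?
\end{question}

Our results are asymptotic in the length, so they do not settle~\cite[Question 5.2]{DMPT} for any particular short equation. They also leave open the case of coefficients that grow with the length or occur with frequency tending to zero.

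\end{document}
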